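\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\begin{document}
\pagestyle{plain}

\title{Sections of bundles induced from jet schemes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Song's theorem that, on a compact K\"ahler manifold with special unitary or symplectic holonomy, the holomorphic sections of the bundles induced from jet schemes are the invariants of a jet group in the fibre. Only the two lowest terms of a section are examined: if the first were not invariant, the second would define a holomorphic connection on the tangent bundle. As applications, we recover the holomorphic vector fields on the jet schemes and the global sections of the chiral de Rham complex of a K3 surface.
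\end{abstract}

\maketitle

\section{Introduction}

The Bochner principle identifies the holomorphic tensors on a compact Ricci-flat K\"ahler manifold with the holonomy invariants of a fibre. Song \cite{S1} found its analogue for jets. Let $X$ be a compact connected K\"ahler manifold of dimension $n\geq2$ with holonomy group $SU(n)$ or $Sp(n/2)$. Let $G$ be the complexification of this group, $\g$ the Lie algebra of $G$, and $\g_m=\g[t]/(t^{m+1})$ the Lie algebra of the jet group $J_m(G)$. If $E$ and $F$ are sums of copies of the holomorphic tangent bundle $T$ and of its dual, the $m$-jets of curves in $X$ give a bundle of algebras $A_m(E,F)$. The main theorem of \cite{S1} says that restriction to a point is an isomorphism
$$\Gamma(X,A_m(E,F))\cong (A_m(E,F)|_x)^{\g_m}.$$
We give a short proof of it (Theorem \ref{thm:main}) and of its extension to all compact Ricci-flat K\"ahler manifolds (Theorem \ref{thm:ricci}).

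The proof in \cite{S1} puts a second holomorphic structure on $A_m(E,F)$ and expands the difference of the two $\bar\partial$-operators in all the covariant derivatives of the curvature. It then computes the mean curvature and applies a Weitzenb\"ock formula to a one-parameter family of metrics. The later paper \cite{S2} treats the chiral de Rham complex by developing a harmonic theory for it. None of these steps is needed here. In volume-preserving or Darboux charts, every invariant is a global section with constant coefficients. Conversely, the lowest term of a section is an ordinary tensor, hence constant. If this term were not invariant, the next term would contain the Christoffel symbols of a holomorphic connection on $T$, and there is no such connection.

We also derive the two applications given in \cite{S1}.

\begin{thm}\label{thm:fields}
For $X$ as above and finite $m$, the holomorphic vector fields on $J_m(X)$ form a space of dimension $m$.
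\end{thm}

\begin{thm}\label{thm:K3}
The global sections of the chiral de Rham complex of a K3 surface form the simple small $\mathcal N=4$ vertex algebra of central charge $6$.
\end{thm}

No result of \cite{S1} is assumed, but three of its ideas are kept: the induction on the lowest term, the use of the irreducible module $\q$ below, and the invariance criterion of Lemma \ref{lem:inv}. That criterion is expressed through vector fields in \cite{S2} and \cite[\S4]{LS}, and the pair of quadratic fields used here appears in \cite{LS}. Our proof of it writes their iterated brackets in closed form. The absence of holomorphic connections is classical \cite{At,IKO}, and Dumitrescu \cite{Du} used the Bochner principle to study holomorphic geometric structures on the same manifolds. The new step is to obtain a connection from the second term of a section, which replaces all the analysis on $A_m(E,F)$.

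Section 2 collects the facts about $X$ that we need, and Section 3 describes the bundles. The main theorem and Theorem \ref{thm:fields} are proved in Section 4, and Theorem \ref{thm:K3} in Section 5.

\section{Special charts and connections}

\subsection{Special charts}
Let $V=\C^n$, with coordinates $v_1,\dots,v_n$. According to the holonomy group, let
$$\omega_0=dv_1\wedge\dots\wedge dv_n\quad\text{or}\quad \omega_0=\sum_i dv_{2i-1}\wedge dv_{2i}.$$
Then $G$ is the stabilizer of $\omega_0$ in $GL(V)$, and $\g$ is simple. The metric of $X$ is Ricci-flat, and $X$ carries a parallel holomorphic form $\omega$ of the same type as $\omega_0$. Call a holomorphic chart $y:U\to V$ \emph{special} if $y^*\omega_0=\omega$. Special charts cover $X$, by integration in one variable in the first case and by Darboux's theorem in the second. The Jacobians of their transition maps lie in $G$. Thus every finite-dimensional $G$-module $M$ defines a holomorphic tensor bundle $M_X$, trivialized on each special chart.

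\begin{lemma}\label{lem:bochner}
A holomorphic section of $M_X$ is given in all special charts by one constant vector of $M^G$.
\end{lemma}

\begin{proof}
The Bochner principle \cite{YB,Be} states that holomorphic tensors on a compact Ricci-flat K\"ahler manifold are parallel. So the value of the section at each point is fixed by the holonomy group, which is Zariski dense in $G$. The section is therefore a holomorphic map $X\to M^G$, and this map is constant.
\end{proof}

\subsection{Holomorphic connections}

\begin{lemma}\label{lem:conn}
The bundle $T$ has no holomorphic connection.
\end{lemma}

\begin{proof}
Let $\nabla$ be the Chern connection and $\Theta$ its curvature. If $\nabla'$ is a holomorphic connection, then $\Theta=\bar\partial\psi$ with $\psi=\nabla-\nabla'\in\Omega^{1,0}(\End T)$. We have $\nabla^{1,0}\Theta=0$ by the Bianchi identity, and $\Lambda\Theta=0$ because $X$ is Ricci-flat. The K\"ahler identity $\bar\partial^*=-i[\Lambda,\nabla^{1,0}]$ gives $\bar\partial^*\Theta=0$, so $\|\Theta\|^2=(\psi,\bar\partial^*\Theta)=0$. But a flat metric has a countable holonomy group.
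\end{proof}

\subsection{Quadratic vector fields}
Let $\q\subset\Sym^2V^*\otimes V$ be the space of quadratic vector fields $q$ preserving $\omega_0$, that is, with Jacobian $q'(v)\in\g$ for all $v$. An element $A\in G$ acts by $A^*q=A^{-1}\circ q\circ A$.

The $G$-module $\q$ is irreducible \cite[Lectures 15 and 17]{FH}. In the symplectic case, Hamiltonians identify it with $\Sym^3V^*$. In the other case it is the kernel of the divergence $\Sym^2V^*\otimes V\to V^*$, a surjection whose source has two irreducible summands by Pieri's rule.

\section{The bundles $A_m(E,F)$}

\subsection{The algebra $R_m$}
Let $R=R_m$ be the free supercommutative algebra on the variables
$$y_i^{(k)}\quad(1\leq k\leq m),\qquad e_i^{(k)},\ f_i^{(k)}\quad(0\leq k\leq m),$$
of which the $f_i^{(k)}$ are odd. The index $i$ runs over the coordinates of $X$, a frame of $E$ and a frame of $F$, respectively. The algebra $R$ is the direct sum of finite-dimensional \emph{pieces}, in which the number of $e$'s, the number of $f$'s and the sum of the upper indices are fixed. We take $m$ finite. The case $m=\infty$ follows by taking the union.

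For $E$ and $F$ we use the coordinate frames, made of copies of $(dy_i)$ and $(\partial/\partial y_i)$. A change of coordinates with Jacobian $A$ multiplies the column $w=(e,f)$ by a block diagonal matrix $\rho(A)$, with blocks $A$ and $(A^{\top})^{-1}$. Put
$$y(t)=\sum_{k=1}^m y^{(k)}\frac{t^k}{k!},\qquad w(t)=\sum_{k=0}^m w^{(k)}\frac{t^k}{k!},\qquad z(t)=(\dot y(t),w(t)).$$
Here $\dot y$ is read modulo $t^m$ and $w$ modulo $t^{m+1}$. The coefficients of $z(t)$ freely generate $R$. We let $A\in G$ act on the column $z$ by $A\oplus\rho(A)$, and $\g$ by the differential of this action.

Write $\C[y]$ for the polynomial ring in the $y_i^{(k)}$. An element $u$ of $G\big(\C[y][t]/(t^{m+1})\big)$ defines an endomorphism $u^*$ of $R$, and an element $u$ of $\g\otimes\C[y][t]$ defines a derivation $\delta_u$, by
$$u^*z(t)=u(t)z(t),\qquad \delta_u z(t)=u(t)z(t).$$
The derivation $\delta_u$ is $\C[y]$-linear in $u$. When $u$ does not involve $y$, these are the usual actions of $J_m(G)$ and $\g_m$ on $R$.

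\begin{lemma}\label{lem:const}
If $P\in R^{\g_m}$, then $u^*P=P$ for all $u\in G\big(\C[y][t]/(t^{m+1})\big)$.
\end{lemma}

\begin{proof}
The group $J_m(G)$ is connected, so it fixes $P$. Give the $y$-variables arbitrary complex values $p$. Then $u|_p\in J_m(G)$, and $(u^*P)|_p=((u|_p)^*P)|_p=P|_p$.
\end{proof}

\subsection{Transition functions}
A germ $\phi:(V,0)\to(V,0)$ preserving $\omega_0$ acts on $R$ by the substitution
$$\phi^*:\quad y(t)\mapsto\phi(y(t)),\qquad w(t)\mapsto\rho\big(\phi'(y(t))\big)w(t).$$
It preserves each piece, and by the chain rule
\begin{equation}\label{eq:chain}
\phi^*=u^*,\qquad\text{where } u(t)=\phi'(y(t)).
\end{equation}
These substitutions are the transition functions of $A_m(E,F)$ defined in \cite[\S3]{S1}, written as Taylor series. Thus a holomorphic section is a family of holomorphic maps $a_\alpha:U_\alpha\to R$, one for each special chart $(U_\alpha,y_\alpha)$, such that
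\begin{equation}\label{eq:glue}
a_\beta(x)=\phi^*a_\alpha(x),\qquad x\in U_\alpha\cap U_\beta.
\end{equation}
Here $\phi$ is the germ with $y_\alpha-y_\alpha(x)=\phi(y_\beta-y_\beta(x))$. The bundle is the direct sum of the finite rank bundles given by the pieces, and a section has finitely many components.

By Lemma \ref{lem:const} and \eqref{eq:chain}, every $P\in R^{\g_m}$ defines a global section $a_\alpha\equiv P$, which we also denote by $P$.

\subsection{The invariants of a fibre}\label{sec:fibre}
A special chart identifies $A_m(E,F)|_x$ with $R$. In \cite{S1} the action of $\g_m$ on the fibre is instead written in generators built from the metric. We check that the invariants are the same.

Let $H$ be the Gram matrix of the $dy_i$. Let $D$ be the total derivative, so that $Dy_i=y_i^{(1)}$, $Dy_i^{(k)}=y_i^{(k+1)}$ and $D\bar y_i=0$. The generators of \cite{S1} are the coefficients of
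$$Z(t)=h(t)z(t),\qquad h(t)=H\,e^{tD}(H^{-1}).$$
The connection matrix $\theta=\partial H\,H^{-1}$ takes values in $\g$, because $\omega$ is parallel. Since $h(0)=1$ and $h^{-1}\dot h=-e^{tD}\theta(y^{(1)})$, the series $h$ takes values in $G$. Lemma \ref{lem:const} now gives
\begin{equation}\label{eq:Z}
P(Z)=P(z)\qquad\text{for all }P\in R^{\g_m}.
\end{equation}
So with either set of generators, $(A_m(E,F)|_x)^{\g_m}$ is the subspace $R^{\g_m}$.

\section{Holomorphic sections}

\subsection{A criterion for invariance}
Let $\xi$ be a polynomial vector field on $V$ that preserves $\omega_0$ and vanishes at $0$. Differentiating \eqref{eq:chain} along its flow gives the derivation
$$\cL_\xi=\delta_{\xi'(y(t))}$$
of $R$. It is the natural lift of $\xi$ to jets, so $[\cL_\xi,\cL_\eta]=\cL_{[\xi,\eta]}$, and $A^*\cL_\xi=\cL_{A^*\xi}A^*$ for $A\in G$.

\begin{lemma}\label{lem:inv}
If $P\in R^G$ and $\cL_qP=0$ for all $q\in\q$, then $P\in R^{\g_m}$.
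\end{lemma}

\begin{proof}
The vector fields
$$\xi_k=v_1^{k+1}\partial_2\quad(k\geq0),\qquad \eta=v_1^2\partial_1-2v_1v_2\partial_2$$
preserve $\omega_0$, and $[\eta,\xi_k]=(k+3)\xi_{k+1}$. Since $\xi_0$ is linear and $\eta\in\q$, all the $\cL_{\xi_k}$ kill $P$.

Let $g=\xi_0'\in\g$, so that $\xi_k'=(k+1)v_1^kg$. If $k$ were the largest integer with $\delta_{gt^k}P\neq0$, we would have
$$0=\tfrac1{k+1}\cL_{\xi_k}P=\delta_{y_1(t)^kg}P=\big(y_1^{(1)}\big)^k\,\delta_{gt^k}P\neq0.$$
Hence $gt^k$ kills $P$ for every $k$. As $P$ is $G$-invariant, the same holds for the conjugates of $g$, and these span the simple Lie algebra $\g$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $X$ be a compact connected K\"ahler manifold of dimension $n\geq2$ with holonomy group $SU(n)$ or $Sp(n/2)$, and let $E$ and $F$ be sums of copies of $T$ and $T^*$. The holomorphic sections of $A_m(E,F)$ are exactly the constant sections $P\in R^{\g_m}$. Hence, for every $x\in X$, restriction is an isomorphism
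$$\Gamma(X,A_m(E,F))\longrightarrow(A_m(E,F)|_x)^{\g_m}.$$
\end{thm}

\begin{proof}
We have seen that each $P\in R^{\g_m}$ is a section. Conversely, let $a$ be a nonzero section. We may assume that it takes values in one piece $S$ of $R$. Grade $S=\bigoplus_dS^d$ by the degree in the $y$-variables.

Expand a transition germ as $\phi(v)=A\big(v+q(v)+O(|v|^3)\big)$. Since $\phi'$ takes values in $G$, we have $A\in G$ and $q\in\q$. For $Q\in S^d$, formula \eqref{eq:chain} gives
$$\phi^*Q=A^*Q+\cL_qA^*Q+(\text{terms of degree}\geq d+2).$$
Let $d$ be the lowest degree occurring in $a$. In degrees $d$ and $d+1$, the gluing condition \eqref{eq:glue} reads
\begin{equation}\label{eq:two}
a^d_\beta=A^*a^d_\alpha,\qquad a^{d+1}_\beta=A^*a^{d+1}_\alpha+\cL_qA^*a^d_\alpha.
\end{equation}
The first equation says that $a^d$ is a holomorphic tensor. By Lemma \ref{lem:bochner}, it is a constant $P\in(S^d)^G$. The map
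$$\lambda:\q\to S^{d+1},\qquad \lambda(q)=\cL_qP,$$
is therefore $G$-equivariant.

Suppose that $\lambda\neq0$. Since $\q$ is irreducible and $G$ is reductive, $\lambda$ has an equivariant left inverse $\pi$. Apply $2\pi$ to the second equation of \eqref{eq:two}. The holomorphic maps $\Gamma_\alpha=2\pi(a^{d+1}_\alpha):U_\alpha\to\Sym^2V^*\otimes V$ then satisfy $\Gamma_\beta=A^*\Gamma_\alpha+2q$, that is,
$$\Gamma_\beta(v,v)=A^{-1}\Gamma_\alpha(Av,Av)+A^{-1}\phi''(0)(v,v).$$
This is the transformation law of Christoffel symbols. So the $\Gamma_\alpha$ define a holomorphic connection on $T$, contrary to Lemma \ref{lem:conn}.

Thus $\lambda=0$, and $P\in R^{\g_m}$ by Lemma \ref{lem:inv}. Now $a-P$ is a section with values in $\bigoplus_{j>d}S^j$. Since $S$ is finite-dimensional, descending induction on $d$ finishes the proof.
\end{proof}

\subsection{Vector fields on $J_m(X)$}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
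In a special chart, a tangent vector to $J_m(X)$ is a series $\zeta(t)\in V[t]/(t^{m+1})$, which transforms by $\phi'(y(t))$. Associate with it the coefficient of $t^m$ in $\sum_i\zeta_i(t)e_i(t)$. This identifies the vector fields that are polynomial along the fibres of $J_m(X)\to X$ with the sections of $A_m(T,0)$ that are linear in $e$. By Theorem \ref{thm:main}, these are the $J_m(G)$-equivariant polynomial maps $\dot y(t)\mapsto\zeta(t)$. For $m=0$ they form the space $V^G=0$, so let $m\geq1$.

The maps $\zeta=t^k\dot y$, $1\leq k\leq m$, are equivariant and linearly independent. Let $\epsilon$ be the first basis vector of $V$. Since $\g\epsilon=V$, the orbit of $\dot y(t)=\epsilon$ is open, and an equivariant map is determined by its value $\zeta$ there. This value is fixed by the stabilizer of $\epsilon$ in $G$, so $\zeta=c(t)\epsilon$. It is also fixed by $1+t^mg$, with $g$ as in the proof of Lemma \ref{lem:inv}, so $c(0)=0$. The dimension is therefore $m$.

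Finally, expand an arbitrary holomorphic vector field into homogeneous components for the rescaling of $t$. Each component is global and polynomial along the fibres, so the sum lies in the space just found.
\end{proof}

\subsection{Ricci-flat manifolds}
The generators $Z$ of \S\ref{sec:fibre} are defined in any chart of any K\"ahler manifold. A change of coordinates with Jacobian $A$ replaces $H$ by $AH\bar A^{\top}$ and $z(t)$ by $e^{tD}(A)z(t)$. Since $D\bar A=0$, it replaces $Z(t)$ by $AZ(t)$. So these generators identify $A_m(E,F)$ with a tensor bundle in the smooth category. The holonomy group and its jet algebra act on the fibre through them.

\begin{thm}\label{thm:ricci}
Let $X$ be a compact connected Ricci-flat K\"ahler manifold with holonomy group $K$, and let $\g$ be the complexified Lie algebra of $K$. For $E$ and $F$ as before, restriction identifies $\Gamma(X,A_m(E,F))$ with $((A_m(E,F)|_x)^{\g_m})^K$.
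\end{thm}

\begin{proof}
By the decomposition theorem \cite{Be}, $X$ has a finite cover $\tilde X$ which is a K\"ahler product of a flat torus and of manifolds as in Theorem \ref{thm:main}. The algebra $\g$ is the sum of the algebras of the factors. Use products of special charts, with linear charts on the torus. The bundle on $\tilde X$ is the external tensor product of the corresponding bundles on the factors, and the one on the torus is trivial.

By the K\"unneth formula, Theorem \ref{thm:main} and \eqref{eq:Z}, the holomorphic sections on $\tilde X$ are the $P(Z)$ with $P\in R^{\g_m}$. These are parallel tensors, because $\theta$ takes values in $\g$. A parallel tensor on $\tilde X$ descends to $X$ exactly when its value at a point is fixed by $K$.
\end{proof}

\section{The chiral de Rham complex of a K3 surface}

Let $X$ be a K3 surface. It has a K\"ahler metric with holonomy group $SU(2)$, so Theorem \ref{thm:main} applies. The passage from that theorem to Theorem \ref{thm:K3} follows \cite{S0,S1}, with their two filtrations merged into one.

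\subsection{The associated graded sheaf}
On a chart $(\gamma^1,\gamma^2)$, the chiral de Rham complex $\Omega^{ch}_X$ of \cite{MSV} consists of the normally ordered polynomials in $\partial^k\beta^i$, $\partial^{k+1}\gamma^i$, $\partial^kb^i$, $\partial^kc^i$, $k\geq0$, with holomorphic coefficients. The only contractions are those of $\beta$ with functions of $\gamma$ and of $b$ with $c$. Under a change of coordinates, $\partial\gamma$ and $c$ transform like $d\gamma$, and $b$ transforms like $\partial/\partial\gamma$. So does $\beta$, up to terms of the form $:\!\varphi(\gamma)c\,b\!:$.

Give $\beta$ degree $2$, $b$ degree $1$, and $\gamma,c$ degree $0$, and filter by degree. The contractions and the extra terms all lower the degree. Hence the associated graded sheaf of differential algebras is the sheaf of sections of $A_\infty(T,T\oplus T^*)$, with $y^{(1)}=\partial\gamma$, $e=\beta$ and $f=(b,c)$.

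\subsection{Global sections}
We use two published results.

First, the following normally ordered expressions in special charts define global sections of $\Omega^{ch}_X$:
\begin{align*}
\mathsf Q&=\textstyle\sum\beta^ic^i,& \mathsf L&=\textstyle\sum(\beta^i\partial\gamma^i-b^i\partial c^i),& \mathsf D&=b^1b^2,& \mathsf B&=\beta^1b^2-b^1\beta^2,\\
\mathsf J&=-\textstyle\sum b^ic^i,& \mathsf G&=\textstyle\sum b^i\partial\gamma^i,& \mathsf E&=c^1c^2,& \mathsf C&=\partial\gamma^1c^2-c^1\partial\gamma^2.
\end{align*}
They satisfy the operator product expansions of the small $\mathcal N=4$ algebra of central charge $6$, with Virasoro field $\mathsf L-\frac12\partial\mathsf J$ \cite{MSV,BHS,EHKZ}. Let $\mathcal V$ be the vertex algebra they generate.

Second, for a finite sum of even and odd copies of $\C^2$, the $\mathfrak{sl}_2[t]$-invariant polynomials on the arc space are generated, as a differential algebra, by the classical $SL_2$-invariants (\cite[\S6]{LSS1} and \cite[Theorem 7.1]{LSS2}). For the four vectors $\beta,\partial\gamma,b,c$, the classical invariants are generated by the six pairings of distinct vectors and the two self-pairings of the odd ones \cite{We}. These are the leading terms of the eight sections above.

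\begin{proof}[Proof of Theorem \ref{thm:K3}]
The leading term of a global section of $\Omega^{ch}_X$ is a global section of $A_\infty(T,T\oplus T^*)$. By Theorem \ref{thm:main} it is $\mathfrak{sl}_2[t]$-invariant, so it is a differential polynomial in the leading terms of the eight sections. Subtracting the corresponding normally ordered polynomial lowers the degree. By induction, $\Gamma(X,\Omega^{ch}_X)=\mathcal V$.

It remains to show that $\mathcal V$ is simple. Restriction to a special chart embeds it in the Fock space generated by $\beta,\partial\gamma,b,c$. This space has a positive definite Hermitian form with
$$(1,1)=1,\qquad(\beta^i_{(k)})^*=(\partial\gamma^i)_{(-k)},\qquad(b^i_{(k)})^*=c^i_{(-k-1)}.$$
Up to sign, taking adjoints exchanges the modes of $\mathsf Q,\mathsf D,\mathsf B$ with those of $\mathsf G,\mathsf E,\mathsf C$, and permutes the modes of $\mathsf J$ and those of $\mathsf L-\frac12\partial\mathsf J$. For the latter field, the space of weight zero is $\C1$.

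A nonzero ideal of $\mathcal V$ contains a nonzero homogeneous vector $s=\Pi1$, where $\Pi$ is a homogeneous polynomial in the modes of the generators. Then $\Pi^*s$ lies in the ideal and has weight zero, so it equals $(s,s)1$. The ideal is therefore all of $\mathcal V$.
\end{proof}

\end{document}
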